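\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{assumption}{Assumptions}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathsf{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Semilinear equations with an unknown kernel]{An inverse problem for semilinear nonlocal equations with an unknown measurable kernel}
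\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35R09, 35R11, 60J76}
\keywords{nonlocal Calder\'on problem, jump kernel, finite horizon, nonlocal semilinear equations, nonlocal diffusion equation, nonlocal wave equation}

\begin{abstract}
We study inverse problems for semilinear heat and wave equations driven by a symmetric jump kernel $K(x,y)$ of finite range, in dimensions $n\ge2$. We prove that the exterior Dirichlet-to-Neumann map determines both the kernel, a merely measurable function of $2n$ variables, and the nonlinearity. There is no gauge freedom. Small data and an arbitrarily short time suffice to determine the whole kernel and the nonlinearity near zero. The nonlinearity is indispensable: uniqueness fails if it is allowed to vanish on an open subset of the domain, however small. The proof uses no unique continuation. It is based on short time asymptotics along chains of jumps of almost maximal length.
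\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the problem of determining a nonlocal heat or wave equation, that is, both its integro-differential operator and its nonlinear term, from measurements made outside a domain. Nonlocal problems of Calder\'on type go back to Ghosh, Salo and Uhlmann \cite{GSU20}. Their method rests on the antilocality of the fractional Laplacian: if $u=(-\Delta)^su=0$ in some nonempty open set, then $u\equiv0$. Kow, Ma and Sahoo \cite{KMS23} used antilocality and the resulting Runge approximation to recover the Taylor coefficients of a nonlinear term in the fractional heat equation, and in the fractional wave equation on the line. Higher dimensions and other wave models were treated in \cite{LTZ24a,LTZ24b,FYZ26,Zim26}. In all these works the nonlocal operator is known, and it is built from powers of the Laplacian.

The operator itself has been recovered within certain structured families. These include powers of Laplace--Beltrami operators \cite{FGKU21,FKU26}, kernels $\gamma(x)^{1/2}\gamma(y)^{1/2}|x-y|^{-n-2s}$ with a bounded measurable conductivity $\gamma$ \cite{UZ26}, and translation invariant stable kernels \cite{Lin26}. In each case the unknown coefficients depend on at most $n$ variables.

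For local equations, the recovery of nonlinear terms by linearization is due to Isakov \cite{Isa93}. Kurylev, Lassas and Uhlmann \cite{KLU18} discovered that nonlinear interactions also help to determine the principal part, in situations where the linear problem is open. See \cite{FO20,LLLS21} for elliptic equations.

The applications usually quoted for fractional heat and wave equations are the jump processes of Barlow, Bass, Chen and Kassmann \cite{BBCK09} and Silling's peridynamics \cite{Sil00}. In both, the medium is described by a general kernel $K(x,y)$ which vanishes when $|x-y|$ exceeds a finite \emph{horizon}. Such an operator is never antilocal, since it maps compactly supported functions to compactly supported distributions. In this article we show that a nonlinearity makes it possible to recover such a kernel completely, with no regularity and no parametric form assumed.

Let $n\ge2$, $\delta>0$ and $T>0$. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and set
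\[
\Omega^e:=\R^n\setminus\overline\Omega,\qquad \Gamma:=\{x\in\Omega^e:\dist(x,\Omega)<\delta\}.
\]
The collar $\Gamma$ is the part of the exterior that interacts with $\Omega$. We write $X_T:=(0,T)\times X$ and
\[
L_Ku(x):=\mathrm{p.v.}\int_{\R^n}K(x,y)\big(u(x)-u(y)\big)\dd y,
\]
understood in the weak sense. We treat the heat equation ($\ell=1$) and the wave equation ($\ell=2$) together:
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t^\ell u+L_Ku+q(t,x,u)=0&\text{in }\Omega_T,\\
u=f&\text{in }\Omega^e_T,\\
\partial_t^ju(0,\cdot)=0\quad(0\le j<\ell)&\text{in }\Omega.
\end{cases}
\end{equation}
The DN-map is
\[
\Lambda_{K,q}(f):=L_Ku\big|_{\Omega^e_T},\qquad f\in C_c^\infty(\Omega^e_T).
\]
Precise definitions are given in Section~\ref{sec:forward}. We measure the size of $f$ in an arbitrary fixed norm $\|\cdot\|_{\rm ext}$ on $C_c^\infty(\Omega_T^e)$.

\begin{assumption}
The kernel $K$ is measurable on $\R^n\times\R^n$ and satisfies:
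\begin{enumerate}
\item[(K.1)] $K(x,y)=K(y,x)$, $K(x,y)>0$ for $0<|x-y|<\delta$, and $K(x,y)=0$ for $|x-y|\ge\delta$.
\item[(K.2)] $K(x,y)\le k(x-y)$, where $k$ is even, vanishes outside $B(0,\delta)$, and $\int|z|^2k(z)\dd z<\infty$.
\item[(K.3)] There are $c>0$ and $0<\delta'<\delta$ such that $K(x,y)\ge c\,k(x-y)$ for $\delta'\le|x-y|<\delta$.
\end{enumerate}
The nonlinearity $q:\Omega_T\times\R\to\R$ satisfies:
\begin{enumerate}
\item[(Q.1)] $q(t,x,z)$ is measurable in $(t,x)$ and $C^2$ in $z$, and $q(t,x,0)=0$.
\item[(Q.2)] $|\partial_zq|+|\partial_z^2q|\le M$ for some constant $M$.
\item[(Q.3)] $\partial_z^2q(t,x,z)\ne0$ for a.e.\ $(t,x,z)$.
\end{enumerate}
\end{assumption}

Conditions (K.1)--(K.3) hold for the whole class of \cite{BBCK09}, namely for symmetric kernels which vanish for $|x-y|\ge\delta$ and satisfy
\[
c_1|x-y|^{-n-2s_1}\le K(x,y)\le c_2|x-y|^{-n-2s_2}\quad\text{for }|x-y|<\delta,\qquad 0<s_1\le s_2<1.
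\]
They also allow integrable kernels, and kernels that decay at the horizon. An admissible nonlinearity is $q=a(t,x)z+b(t,x)\sin z$ with $a,b\in L^\infty$ and $b\neq0$ a.e. Polynomials are covered by Corollary~\ref{cor:local-q} below. When two pairs $(K_i,q_i)$ are compared, they share $\delta$, but $k$ and the other constants may differ. Our main result is the following.

\begin{thm}[Global uniqueness from DN-map]\label{thm:main}
Let $\ell\in\{1,2\}$ and $0<\epsilon_0\le\infty$. Assume that $(K_i,q_i)$, $i=1,2$, satisfy {\rm(K.1)--(K.3)} and {\rm(Q.1)--(Q.3)}, and that
\begin{equation}\label{eq:same}
\Lambda_{K_1,q_1}(f)=\Lambda_{K_2,q_2}(f)\ \text{ in }\Gamma_T\quad\text{for all }f\in C_c^\infty(\Gamma_T)\text{ with }\|f\|_{\rm ext}<\epsilon_0.
\end{equation}
Then
\[
K_1=K_2\quad\text{a.e.\ in }(\Omega\cup\Gamma)\times(\Omega\cup\Gamma).
\]
Moreover, for a.e.\ $(t,x)\in\Omega_T$,
\begin{equation}\label{eq:q-equal}
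q_1(t,x,\cdot)=q_2(t,x,\cdot)\ \text{ in a neighborhood of $0$, and on all of $\R$ if $\epsilon_0=\infty$.}
\end{equation}
\end{thm}

Theorem~\ref{thm:main} is the case $\cC=\emptyset$ of a local result. Here $\cC$ can be, for instance, a half-space that leaves only a small cap of $\Omega$ uncovered.

\begin{thm}[Local uniqueness from partial data]\label{thm:local}
Let $\cC\subset\R^n$ be closed and convex, and let $W:=\Gamma\setminus\cC$. Suppose that the assumptions of Theorem~\ref{thm:main} hold with $W_T$ in place of $\Gamma_T$ in \eqref{eq:same}. Then $K_1(x,y)=K_2(x,y)$ for a.e.\ $x,y\in(\Omega\cup\Gamma)\setminus\cC$, and \eqref{eq:q-equal} holds for a.e.\ $(t,x)\in\Omega_T$ with $\dist(x,\cC)>\delta$.
\end{thm}

If the kernel is known, then (Q.3) is not needed.

\begin{thm}[Known kernel]\label{thm:known}
Let $K_1=K_2$ satisfy {\rm(K.1)--(K.3)}, and let $q_1,q_2$ satisfy {\rm(Q.1)--(Q.2)}. Then \eqref{eq:same} implies \eqref{eq:q-equal} for a.e.\ $(t,x)\in\Omega_T$. In particular, the DN-map of $\partial_t^\ell+L_K+a$ determines $a\in L^\infty(\Omega_T)$.
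\end{thm}

In the standard situations the global bound (Q.2) is no restriction for small data.

\begin{cor}[Nonlinearities given near zero]\label{cor:local-q}
Suppose that {\rm(Q.1)--(Q.3)} are only assumed for $|z|\le z_0$, where $z_0>0$, and that each pair $(K_i,q_i)$ satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $\ell=1$;
\item[(ii)] $k\in L^1(\R^n)$;
\item[(iii)] $K(x,y)\ge c|x-y|^{-n-2s}$ for small $|x-y|$ and some $0<s<1$, and all derivatives of $q$ in $(t,z)$ exist and are bounded for $|z|\le z_0$.
\end{enumerate}
Let $\|\cdot\|_{\rm ext}$ be a $C^m$ norm with $m$ large, and let $\epsilon_0$ be small. Then \eqref{eq:main} has a unique solution with $|u|\le z_0$ for $\|f\|_{\rm ext}<\epsilon_0$, and Theorems~\ref{thm:main} and \ref{thm:local} remain valid.
\end{cor}

The linear version of Theorem~\ref{thm:main} is false. In fact (Q.3) cannot be dropped on any open subset of $\Omega$.

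\begin{thm}[Nonuniqueness without nonlinearity]\label{thm:counter}
Let $0<s<1$ and let $O\subset\Omega$ be any nonempty open set. There exist symmetric kernels $K_1,K_2$, both comparable to $|x-y|^{-n-2s}\one_{|x-y|<\delta}$, with the following properties. They differ on a subset of $O\times O$ of positive measure, and
\[
\Lambda_{K_1,q}=\Lambda_{K_2,q}
\]
for $\ell=1,2$, every $T>0$, and every $q$ that satisfies {\rm(Q.1)--(Q.2)} and vanishes for $x\in O$.
\end{thm}

We briefly describe the proof of Theorem~\ref{thm:main}. Place a source and a receiver at a distance slightly less than $N\delta$. For short times the signal is carried by chains of exactly $N$ jumps. Such a chain must be almost straight, so it visits $\Omega$ only near $N-1$ known points, \emph{whatever the kernel is}. A change of the potential multiplies the signal by a factor whose first order term is proportional to the sum of that change over these points. The unknown kernel cancels from this factor, and the resulting discrete ray transform is injective. Now the nonlinearity lets us change the potential $\partial_zq(t,x,u)$ of the linearized equation by changing $f$. In this way exterior measurements yield interior information, from which we recover first $u$, then $K$, and finally $q$.

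We mention the works closest to ours. The paper \cite{CGR22} recovers potentials for known operators that are only directionally antilocal, and \cite{BS26} studies which L\'evy operators have the unique continuation property. The paper \cite{LZ23} considers the kernel in a nonlocal porous medium equation, through a reduction to the linear stationary problem. For finite horizon models, \cite{DG16} identifies a diffusion parameter by optimal control. To our knowledge, Theorem~\ref{thm:main} is the first uniqueness theorem for a general kernel $K(x,y)$.

Several ingredients have precedents. The number of necessary jumps is known to govern small time heat kernels of jump processes \cite{Pic97,CKK08}, and the separation of short and long jumps goes back to Meyer \cite{Mey75}. Albeverio and Marinelli \cite{AM05} extracted an X-ray transform from small time transition probabilities of a diffusion. One step in the proof of Theorem~\ref{thm:counter} adapts the idea of Boman's counterexample for weighted Radon transforms \cite{Bom93}.

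Section~\ref{sec:forward} treats the forward problem and its linearization. The short time asymptotics are proved in Section~\ref{sec:short}, and they are applied to chains of jumps in Section~\ref{sec:chains}. Theorems~\ref{thm:main}--\ref{thm:known} are proved in Section~\ref{sec:inverse}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Appendix~\ref{app:bounded} contains the proof of Corollary~\ref{cor:local-q}, and Appendix~\ref{app:disc} comments on the scope of the method.

\section{The forward problem}\label{sec:forward}

In Sections~\ref{sec:forward}--\ref{sec:chains} we assume (K.1)--(K.3), (Q.1) and (Q.2). All functions are real valued, functions on $\Omega$ are extended by zero, and $(\cdot,\cdot)$ is the $L^2$ inner product in $x$.

\subsection{Energy spaces and well-posedness}
Let
\[
\E(u,w):=\frac12\iint_{\R^n\times\R^n}K(x,y)\big(u(x)-u(y)\big)\big(w(x)-w(y)\big)\dd x\dd y.
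\]
By (K.2) we have $\E(u,u)\le C\|\nabla u\|_{L^2}^2$. Let $H\subset L^2(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in the norm $(\|u\|_{L^2}^2+\E(u,u))^{1/2}$. Again by (K.2), bounded Lipschitz functions are multipliers on $H$. Let $A\ge0$ be the self-adjoint operator in $L^2(\Omega)$ associated with the closed form $(\E,H)$. Put
\[
S(t):=\begin{cases}e^{-tA},&\ell=1,\\ A^{-1/2}\sin(tA^{1/2}),&\ell=2,\end{cases}
\qquad p_j(t):=\frac{t^{\ell j-1}}{(\ell j-1)!}\quad(t>0,\ j\ge1).
\]
The spectral theorem and the beta integral give
\begin{equation}\label{eq:S}
\|S(t)\|\le p_1(t),\qquad \frac{S(t)}{p_1(t)}\to I\ \text{ strongly as }t\to0,\qquad p_j*p_m=p_{j+m}.
\end{equation}

For $g\in C_c^\infty(\Omega^e)$ define $Bg\in L^\infty(\Omega)$ by $Bg(x):=\int K(x,y)g(y)\dd y$. Then $\E(g,\varphi)=-(Bg,\varphi)$ for $\varphi\in H$. A solution of \eqref{eq:main} is a function $u=f+v^f$, where $v^f\in C([0,T];H)\cap H^1(0,T;L^2(\Omega))$ has zero initial data and
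\begin{equation}\label{eq:weak}
\frac{\mathsf d^\ell}{\mathsf dt^\ell}(u,\varphi)+\E(u,\varphi)+(q(t,\cdot,u),\varphi)=0\quad\text{for all }\varphi\in H.
\end{equation}
This is equivalent to
\begin{equation}\label{eq:duhamel}
v^f(t)=\int_0^tS(t-\tau)\big[Bf(\tau)-q(\tau,\cdot,v^f(\tau))\big]\dd\tau.
\end{equation}
Since $q$ is Lipschitz in $z$, Picard iteration in $C([0,T];L^2(\Omega))$ gives a unique solution for every $f$. The DN-map is defined, for $h\in C_c^\infty(\Omega^e_T)$, by
\begin{equation}\label{eq:DN}
\langle\Lambda_{K,q}(f),h\rangle:=\int_0^T\E(u,h)\dd t=\int_0^T\big[\E(f,h)-(v^f,Bh)\big]\dd t.
\end{equation}

For $a\in L^\infty(\Omega_T)$, define the propagator $U_a(t,\tau)$, $0\le\tau\le t\le T$, by
\[
U_a(t,\tau)=S(t-\tau)-\int_\tau^tS(t-t')\,a(t')\,U_a(t',\tau)\dd t'.
\]
It is strongly continuous in $(t,\tau)$, and it is bounded in terms of $T$ and $\|a\|_{L^\infty}$. The solution of $(\partial_t^\ell+A+a)w=F$ with zero initial data is
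\[
G_aF(t):=\int_0^tU_a(t,\tau)F(\tau)\dd\tau.
\]

\subsection{Linearization}
We write
\[
a^f:=\partial_zq(\cdot,v^f),\qquad \alpha^f:=\partial_z^2q(\cdot,v^f).
\]

\begin{lem}\label{lem:lin}
Let $f,\tilde f\in C_c^\infty(\Omega_T^e)$.
\begin{enumerate}
\item[(a)] We have $v^f=G_aBf$ for some $a$, depending on $f$, with $|a|\le M$.
\item[(b)] In $L^2(\Omega_T)$ we have
\[
\partial_\sigma v^{f+\sigma\tilde f}\big|_{\sigma=0}=G_{a^f}B\tilde f,\qquad \partial_\sigma a^{f+\sigma\tilde f}\big|_{\sigma=0}=\alpha^f\,G_{a^f}B\tilde f.
\]
\item[(c)] The functions $v^{\lambda f}$, $0\le\lambda\le1$, have jointly measurable representatives such that, for a.e.\ $(t,x)$, the map $\lambda\mapsto v^{\lambda f}(t,x)$ is absolutely continuous, vanishes at $0$, and has derivative $(G_{a^{\lambda f}}Bf)(t,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Subtracting the equations gives
\[
\frac{v^{f+\sigma\tilde f}-v^f}{\sigma}=G_{a_\sigma}B\tilde f,\qquad a_\sigma:=\int_0^1\partial_zq\big(\cdot,v^f+\lambda(v^{f+\sigma\tilde f}-v^f)\big)\dd\lambda,\qquad|a_\sigma|\le M.
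\]
Since $v^0=0$, this contains (a). It also shows that $v^{f+\sigma\tilde f}\to v^f$ in $L^2(\Omega_T)$, so that $a_\sigma\to a^f$ boundedly and in measure. By dominated convergence,
\[
G_{a_\sigma}B\tilde f-G_{a^f}B\tilde f=G_{a_\sigma}\big[(a^f-a_\sigma)G_{a^f}B\tilde f\big]\to0.
\]
This is the first formula in (b). The difference quotient of $a^f$ is that of $v^f$ times an average of $\partial_z^2q$, and this average tends to $\alpha^f$ boundedly and in measure. This gives the second formula. The same argument shows that $\lambda\mapsto G_{a^{\lambda f}}Bf$ is continuous in $L^2(\Omega_T)$. Integrating a jointly measurable version of it in $\lambda$ yields (c).
\end{proof}

From now on $\cC$ is the convex set of Theorem~\ref{thm:local}. After intersecting it with a large closed ball we may assume that it is compact. We put
\[
W:=\Gamma\setminus\cC,\qquad\omega:=\Omega\setminus\cC,\qquad\cU:=\{f\in C_c^\infty(W_T):\|f\|_{\rm ext}<\epsilon_0\}.
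\]
An index $i\in\{1,2\}$ marks the objects associated with $(K_i,q_i)$.

\begin{defn}
A pair $(a_1,a_2)$ of functions in $L^\infty(\Omega_T)$ is \emph{matched} if
\[
\big(U_{1,a_1}(t,\tau)B_1g,B_1h\big)=\big(U_{2,a_2}(t,\tau)B_2g,B_2h\big)
\]
for all $g,h\in C_c^\infty(W)$ and $0\le\tau\le t\le T$.
\end{defn}

\begin{lem}\label{lem:matched}
Suppose that $\Lambda_{K_1,q_1}(f)=\Lambda_{K_2,q_2}(f)$ in $W_T$ for all $f\in\cU$. Then $K_1=K_2$ a.e.\ in $W\times W$, and $(a_1^f,a_2^f)$ is matched for every $f\in\cU$.
\end{lem}

\begin{proof}
Let $m_i(t,\tau):=(U_{i,a_i^f}(t,\tau)B_ig,B_ih)$ and $\gamma,\tilde\gamma\in C_c^\infty(0,T)$. We differentiate \eqref{eq:DN} at $f$ in the direction $\gamma(t)g(x)$, with test function $\tilde\gamma(t)h(x)$. This gives
\[
\big(\E_1(g,h)-\E_2(g,h)\big)\int_0^T\gamma\tilde\gamma\dd t=\iint_{\tau<t}(m_1-m_2)(t,\tau)\,\tilde\gamma(t)\gamma(\tau)\dd\tau\dd t.
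\]
Thus a measure on the diagonal of $(0,T)^2$ equals a bounded function, so both vanish. Finally, $\E_i(g,h)=-\iint K_i(x,y)g(x)h(y)\dd x\dd y$ when $g$ and $h$ have disjoint supports.
\end{proof}

\section{Short time asymptotics}\label{sec:short}

For a singular measurable kernel, even smooth functions need not belong to the domain of $A$, so we cannot expand $S(t)$ in powers of $A$. We expand in the long jumps only. For $0<\rho<\delta$ let $K_\rho:=K\one_{|x-y|<\rho}$, and let $\E_\rho,A_\rho,S_\rho$ be the corresponding objects, with the same form domain $H$. Then $S_\rho$ satisfies \eqref{eq:S}, and $A=A_\rho+D_\rho-J_\rho$, where
\[
D_\rho(x):=\int_{\R^n}(K-K_\rho)(x,y)\dd y,\qquad J_\rho\varphi(x):=\int_\Omega(K-K_\rho)(x,y)\varphi(y)\dd y\qquad(x\in\Omega).
\]
By (K.2), the function $D_\rho$ is bounded, and the symmetric operator $J_\rho$ is bounded on $L^2(\Omega)$ and on $L^\infty(\Omega)$. It enlarges supports by at most $\delta$.

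\begin{lem}\label{lem:offdiag}
Let $m\ge1$, and let $Y,Z\subset\Omega$ be measurable with $\dist(Y,Z)\ge2m\rho$. Then
\[
\|\one_YS_\rho(t)\one_Z\|\le C(k,\rho,m)\,t^{m/2}\qquad\text{for }0<t\le1.
\]
\end{lem}

\begin{proof}
Let $w(t)=S_\rho(t)\varphi$, where $\varphi=\one_Z\varphi$ and $\|\varphi\|_{L^2}=1$. Define an energy density on $\R^n$ by
\[
e:=w^2\quad(\ell=1),\qquad e:=(\partial_tw)^2+\frac12\int K_\rho(\cdot,y)\big(w(\cdot)-w(y)\big)^2\dd y\quad(\ell=2).
\]
In both cases $e(0)=\varphi^2$ and $\int e(t)\dd x\le1$. Let $Y_j:=\{x\in\R^n:\dist(x,Z)\ge2j\rho\}$. For $j\ge1$ choose a $\rho^{-1}$-Lipschitz function $0\le\psi\le1$ which equals $1$ on $Y_j$ and vanishes where $\dist(x,Z)\le(2j-1)\rho$. If $\ell=1$, then
\[
\frac{\mathsf d}{\mathsf dt}\int\psi^2e\dd x=-2\E_\rho(\psi w,\psi w)+\iint K_\rho(x,y)\big(\psi(x)-\psi(y)\big)^2w(x)w(y)\dd x\dd y.
\]
If $\ell=2$, then
\[
\frac{\mathsf d}{\mathsf dt}\int\psi e\dd x=\iint K_\rho(x,y)\big(w(x)-w(y)\big)\big(\psi(y)-\psi(x)\big)\partial_tw(y)\dd x\dd y.
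\]
The second identity holds for all $\varphi\in H$, and its integrated form extends to $\varphi\in L^2(\Omega)$ by density.

In both double integrals the integrand vanishes unless $x,y\in Y_{j-1}$. By (K.2) and the Cauchy--Schwarz inequality, they are bounded by $C\int_{Y_{j-1}}e\dd x$. Since $\psi\varphi=0$, we obtain
\[
\int_{Y_j}e(t)\dd x\le C\int_0^t\int_{Y_{j-1}}e(t')\dd x\dd t'.
\]
By induction $\int_{Y_m}e(t)\dd x\le Ct^m$. This is the claim for $\ell=1$. For $\ell=2$ we integrate $\partial_tw$ in time.
\end{proof}

\begin{prop}\label{prop:short}
Let $m\ge0$, and let $Y,Z\subset\Omega$ be measurable with $\dist(Y,Z)>(m-1)\delta$. Let $\varphi\in L^2(Z)$ and $\chi\in L^2(Y)$. If $\rho$ is small enough, depending only on $m$, $\delta$ and $\dist(Y,Z)$, then the following hold with $J=J_\rho$.
\begin{enumerate}
\item[(a)] As $t-\tau\downarrow0$, uniformly in $\tau$ and in $|a|\le M$,
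\[
\frac{U_a(t,\tau)\varphi}{p_{m+1}(t-\tau)}\to J^m\varphi\quad\text{in }L^2(Y).
\]
\item[(b)] If $a,a'\in L^\infty(\Omega_T)$, then for a.e.\ $\tau\in(0,T)$,
\[
\lim_{t\downarrow\tau}\frac{\big((U_{a'}-U_a)(t,\tau)\varphi,\chi\big)}{p_{m+2}(t-\tau)}=\sum_{\nu=0}^m\int_\Omega(a-a')(\tau,x)\,(J^\nu\varphi)(J^{m-\nu}\chi)\dd x.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $r=t-\tau\le1$ and $R(t'):=J-D_\rho-a(t')$. Iterating Duhamel's formula gives
\[
U_a(t,\tau)=\sum_{d=0}^\infty\ \int_{\tau<t_1<\dots<t_d<t}S_\rho(t-t_d)R(t_d)S_\rho(t_d-t_{d-1})\cdots R(t_1)S_\rho(t_1-\tau)\dd t_1\cdots\mathsf dt_d.
\]
By \eqref{eq:S}, the $d$-th term has norm at most $C^dp_{d+1}(r)$. Expanding each factor $R$, we write this term as a sum over words of length $d$ in the letters $J$, $-D_\rho$ and $-a$.

We claim that a word of length at most $m+1$ with fewer than $m$ letters $J$, applied to $\varphi$, is $o(p_{m+2}(r))$ in $L^2(Y)$. Put
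\[
\eta:=\frac{\dist(Y,Z)-(m-1)\delta}{m+3},\qquad\text{and take}\quad\rho\le\frac{\eta}{4\ell(m+2)}.
\]
The word contains at most $m+2$ factors $S_\rho$. After each of them, going from right to left, we cut the result off to the $\eta$-neighborhood of the previous support. By Lemma~\ref{lem:offdiag} the total error is $O(r^{\ell(m+2)})=o(p_{m+2}(r))$. What remains is supported within distance $(m-1)\delta+(m+2)\eta<\dist(Y,Z)$ of $Z$, so it vanishes on $Y$. This proves the claim.

Let $w_\nu[\varphi](r)$ be the contribution of the word $J^\nu$. It depends neither on $a$ nor on $\tau$, and \eqref{eq:S} shows that
\begin{equation}\label{eq:pure}
w_\nu[\varphi](r)=p_{\nu+1}(r)\big(J^\nu\varphi+o(1)\big)\quad\text{in }L^2(\Omega).
\end{equation}
The words of length greater than $m$ add up to $O(p_{m+2}(r))$. Among the others, only $J^m$ is not covered by the claim. This proves (a).

In (b), the words that do not contain the potential cancel, and the words of length greater than $m+1$ add up to $O(p_{m+3}(r))$. By the claim, only the words with $m$ letters $J$ and one potential remain. Since $S_\rho$ and $J$ are symmetric, these contribute
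\[
\sum_{\nu=0}^m\int_\tau^t\Big((a-a')(t')\,w_\nu[\varphi](t'-\tau),\ w_{m-\nu}[\chi](t-t')\Big)\dd t'.
\]
We insert \eqref{eq:pure}. The function $p_{\nu+1}(t'-\tau)p_{m-\nu+1}(t-t')/p_{m+2}(r)$ of $t'$ is a probability density on $(\tau,t)$, bounded by $C/r$. Hence (b) holds at every Lebesgue point $\tau$ of its summands.
\end{proof}

For $g\in C_c^\infty(\Omega^e)$ let $d_g(x):=\dist(x,\supp g)$. For $j\ge1$ and $x\in\Omega$ with $d_g(x)>(j-1)\delta$, define
\[
g^{[j]}(x):=\int_{\Omega^e\times\Omega^{j-1}}g(x_0)K(x_0,x_1)\cdots K(x_{j-1},x)\dd x_0\cdots\mathsf dx_{j-1}.
\]
Every step of a contributing path has length at least $d_g(x)-(j-1)\delta$. Hence $g^{[j]}(x)=J_\rho^{j-1}Bg(x)$ for all $\rho$ below this number. Note that $g^{[1]}=Bg$, and that $g^{[j]}=0$ where $d_g\ge j\delta$. Proposition~\ref{prop:short}(a) with $m=j-1$ and $Z=\Omega\cap\{d_g\le\delta\}$ gives
\begin{equation}\label{eq:front}
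\frac{U_a(t,\tau)Bg}{p_j(t-\tau)}\to g^{[j]}\ \text{ in }L^2(Y)\text{ as }t-\tau\downarrow0,\qquad\text{provided that }\inf_Yd_g>(j-1)\delta.
\end{equation}
The convergence is uniform in $\tau$ and for $a$ in bounded subsets of $L^\infty(\Omega_T)$.

\section{Chains of maximal jumps}\label{sec:chains}

\subsection{Localization}
Let $\theta$ be a unit vector and $N\ge2$. For $y\in\R^n$ write $y_j:=y+j\delta\theta$, and consider the open set
\[
\cO_N(\theta):=\{y:\ y_0,y_N\in W\text{ and }y_1,\dots,y_{N-1}\in\Omega\}.
\]
For $y\in\cO_N(\theta)$ we call $(y_0,\dots,y_N)$ a \emph{chain}, and $y_1,\dots,y_{N-1}$ its \emph{nodes}.

Suppose that $x\in\Omega$, that the line $x+\R\theta$ misses $\cC$, and that $x+\mathbb Z\delta\theta$ misses $\partial\Omega$. Walking from $x$ with steps $\pm\delta\theta$ until we first leave $\Omega$, we see that $x$ is a node of a chain with direction $\theta$. For fixed $\theta$, the condition on $\partial\Omega$ excludes only a null set of points $x$.

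For $x\in\omega$, the set of $\theta$ such that $x+\R\theta$ misses $\cC$ is open and symmetric. It is also nonempty, because some hyperplane through $x$ misses $\cC$ and $n\ge2$. Consequently, up to a null set, $\omega$ is a countable union of sets $\cY+j\delta\theta$ with $\cY\subset\cO_N(\theta)$ compact and $1\le j<N$.

Fix a compact set $\cY\subset\cO_N(\theta)$. Let $\beta\in C_c^\infty(\R^n)$ be positive in the open unit ball and zero elsewhere. For $y\in\cY$ and small $\eps>0$ set
\begin{equation}\label{eq:gh}
g:=\beta\Big(\frac{\cdot-y_0}{\eps}\Big),\qquad h:=\beta\Big(\frac{\cdot-y_N}{\eps}\Big).
\end{equation}
Here and below, $\eps$ is small uniformly in $y\in\cY$. In particular $g,h\in C_c^\infty(W)$ and $\eps<\delta/4$. We have
\begin{equation}\label{eq:sum-dist}
d_g+d_h\ge N\delta-2\eps.
\end{equation}
For $1\le j<N$ define the lens
\[
X_j:=\{d_g<j\delta\}\cap\{d_h<(N-j)\delta\}.
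\]
On $X_j$ we have $d_g>j\delta-2\eps$ and $d_h>(N-j)\delta-2\eps$. For $x\in X_j$ and $\lambda=j/N$,
\[
|x-y_j|^2=(1-\lambda)|x-y_0|^2+\lambda|x-y_N|^2-\lambda(1-\lambda)N^2\delta^2\le N\delta\eps+\eps^2.
\]
Thus $X_j\subset B(y_j,C\sqrt\eps)\subset\Omega$. Consider the measure
\[
\pi:=g(x_0)K(x_0,x_1)\cdots K(x_{N-1},x_N)h(x_N)\dd x_0\cdots\mathsf dx_N\quad\text{on }(\R^n)^{N+1}.
\]
On a contributing path, every step has length in $(\delta-2\eps,\delta)$, and $x_j\in X_j\subset\Omega$ for $1\le j<N$. Hence the total mass $|\pi|$ is finite. It is positive by (K.1): consider the paths close to the one that joins $y_0+\eps\theta/2$ to $y_N-\eps\theta/2$ in $N$ equal steps. Under $\pi/|\pi|$, the point $x_j$ has the probability density
\begin{equation}\label{eq:mu}
\mu_j=|\pi|^{-1}\one_{X_j}\,g^{[j]}h^{[N-j]}=|\pi|^{-1}(J_\rho^{j-1}Bg)(J_\rho^{N-j-1}Bh)\qquad(\rho\le\delta/2).
\end{equation}

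\begin{lem}\label{lem:lens}
Let $P\in L^\infty(\Omega)$ and $1\le j<N$. As $\eps\to0$, the function $y\mapsto\int P\mu_j\dd x$ converges in $L^1(\cY)$ to $y\mapsto P(y_j)$.
\end{lem}

\begin{proof}
Define $\pi^0$ like $\pi$, with $k(x-x')$ in place of $K(x,x')$. If $\delta-2\eps\ge\delta'$, then (K.2) and (K.3) give $c^N\pi^0\le\pi\le\pi^0$. By translation invariance, the density of $x_j$ under $\pi^0/|\pi^0|$ has the form $\zeta_\eps(x-y_j)$, where $\zeta_\eps$ is a probability density on $B(0,C\sqrt\eps)$ that does not depend on $y$. Therefore $\mu_j\le c^{-N}\zeta_\eps(\cdot-y_j)$, and
\[
\int_\cY\Big|\int P\mu_j\dd x-P(y_j)\Big|\dd y\le c^{-N}\sup_{|z|\le C\sqrt\eps}\|P(\cdot+z)-P\|_{L^1(\R^n)}\to0.\qedhere
\]
\end{proof}

\subsection{A discrete ray transform}
The next proposition is the central step. The two kernels in it are not assumed to be equal.

\begin{prop}\label{prop:ray}
Let $(a_1,a_2)$ and $(a_1',a_2')$ be matched pairs. Then
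\begin{equation}\label{eq:mass}
|\pi_1|=|\pi_2|
\end{equation}
for all $g,h$ as in \eqref{eq:gh}, and
\[
a_1-a_1'=a_2-a_2'\quad\text{a.e.\ in }\omega_T.
\]
\end{prop}

\begin{proof}
By \eqref{eq:sum-dist} we may apply \eqref{eq:front} with $j=N-1$ and $Y=\Omega\cap\{d_h\le\delta\}$. This gives
\[
\frac{(U_{i,a_i}(t,\tau)B_ig,B_ih)}{p_{N-1}(t-\tau)}\to\int_Y g_i^{[N-1]}\,B_ih\dd x=|\pi_i|,
\]
and \eqref{eq:mass} follows.

The supports of $B_ig$ and $B_ih$ are at distance at least $(N-2)\delta-2\eps$. So Proposition~\ref{prop:short}(b) applies with $m=N-2$, and its left hand side does not depend on $i$. By \eqref{eq:mu} and \eqref{eq:mass}, for a.e.\ $\tau$,
\[
\sum_{j=1}^{N-1}\int(a_1-a_1')(\tau,x)\,\mu_{1,j}\dd x=\sum_{j=1}^{N-1}\int(a_2-a_2')(\tau,x)\,\mu_{2,j}\dd x.
\]
Fix $\gamma\in C_c^\infty(0,T)$ and put $P:=\int_0^T\gamma(\tau)(a_1-a_1'-a_2+a_2')(\tau,\cdot)\dd\tau$. We integrate the last identity against $\gamma$ and apply Lemma~\ref{lem:lens} to each kernel. The result is
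\begin{equation}\label{eq:ray}
\sum_{j=1}^{N-1}P(y+j\delta\theta)=0\quad\text{for a.e.\ }y\in\cO_N(\theta),
\end{equation}
for every $N\ge2$ and every $\theta$.

It remains to show that the essential support $\Sigma$ of $P$ lies in $\cC$. Suppose not. Since $\cC$ is compact and convex, some closed ball contains $\cC$ but does not contain $\Sigma$. Let $z$ be its center, let $x_*\in\Sigma$ be a point farthest from $z$, and choose $\theta\perp x_*-z$. The line $x_*+\R\theta$ misses $\cC$, and
\[
|x_*+j\delta\theta-z|^2\ge|x_*-z|^2+\delta^2\qquad\text{for all integers }j\ne0.
\]
Hence, for all $x$ near $x_*$, the line $x+\R\theta$ misses $\cC$, and $x+j\delta\theta\notin\Sigma$ for $j\ne0$. Almost every such $x\in\Omega$ is a node of a chain with direction $\theta$, and for this chain \eqref{eq:ray} reduces to $P(x)=0$. Thus $P=0$ a.e.\ near $x_*$, which contradicts $x_*\in\Sigma$.
\end{proof}

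\subsection{The values attained by solutions}

\begin{lem}\label{lem:reach}
Let $\Sigma\subset\omega_T$ have positive measure. There exist $f\in C_c^\infty(W_T)$ and $c_0>0$ such that
\[
\big\|(\sigma^{-1}v^{\sigma f})^+\big\|_{L^2(\Sigma)}\ge c_0\quad\text{for all }\sigma\in\R\setminus\{0\}.
\]
\end{lem}

\begin{proof}
Let $y_j$ be a node of a chain, and let $g$ be as in \eqref{eq:gh}. On the ball $Y=B(y_j,\eps/4)$ we have $\inf_Y d_g>(j-1)\delta$. Moreover $g^{[j]}>0$ on $Y$, as one sees from the paths with $j$ almost equal steps starting near $y_0+\eps\theta/2$. Countably many such balls cover almost all of $\omega$. So we can choose $Y$, $g$, $j$ and $c_1>0$ such that
\[
\mathcal T:=\{t:\|g^{[j]}\|_{L^2(\Sigma(t)\cap Y)}\ge2c_1\}
\]
has positive measure, where $\Sigma(t):=\{x:(t,x)\in\Sigma\}$.

Choose $r>0$ such that the error in \eqref{eq:front} is at most $c_1$ whenever $t-\tau\le r$ and $|a|\le M$. Let $I\Subset(0,T)$ be an open interval of length at most $r$ with $|I\cap\mathcal T|>0$. Let $\gamma$ be smooth, positive on $I$ and zero elsewhere, and put $f=\gamma(t)g(x)$. By Lemma~\ref{lem:lin}(a), for $t\in I$ and all $\sigma\ne0$,
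\[
\big\|\sigma^{-1}v^{\sigma f}(t)-(p_j*\gamma)(t)\,g^{[j]}\big\|_{L^2(Y)}\le c_1\,(p_j*\gamma)(t).
\]
Taking positive parts does not increase distances. Hence $\|(\sigma^{-1}v^{\sigma f}(t))^+\|_{L^2(\Sigma(t))}\ge c_1(p_j*\gamma)(t)>0$ for $t\in I\cap\mathcal T$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:reach}
Let $\omega'\subset\omega$ be open. Suppose that $q_1(\cdot,v_1^f)=q_2(\cdot,v_1^f)$ a.e.\ in $\omega'_T$ for every $f\in\cU$. Then \eqref{eq:q-equal} holds for a.e.\ $(t,x)\in\omega_T'$.
\end{cor}

\begin{proof}
The function $z_+(t,x):=\inf\{z>0:q_1(t,x,z)\ne q_2(t,x,z)\}\in[0,\infty]$ is measurable, since the infimum may be taken over rational $z$. Let $f\in\cU$. For a.e.\ $(t,x)\in\omega'_T$, the continuous curve $\lambda\mapsto v_1^{\lambda f}(t,x)$ starts at $0$. We have $q_1=q_2$ along it for rational $\lambda$, hence for all $\lambda\in[0,1]$. It follows that $v_1^f\le z_+$ a.e.\ in $\omega'_T$.

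If $z_+=0$ on a subset of $\omega_T'$ of positive measure, this contradicts Lemma~\ref{lem:reach} for small $\sigma>0$. If $\epsilon_0=\infty$ and $z_+$ is bounded on such a subset, it contradicts Lemma~\ref{lem:reach} as $\sigma\to\infty$. Negative values of $z$ are treated in the same way, with $\sigma<0$.
\end{proof}

\section{The inverse problems}\label{sec:inverse}

In Sections~\ref{sub:first}--\ref{sub:kernel} we work under the assumptions of Theorem~\ref{thm:local}. We abbreviate $U_i^f:=U_{i,a_i^f}$ and $G_i^f:=G_{i,a_i^f}$.

\subsection{First order linearization}\label{sub:first}
By Lemma~\ref{lem:matched}, the pairs $(a_1^f,a_2^f)$ and $(a_1^0,a_2^0)$ are matched. Proposition~\ref{prop:ray} therefore gives \eqref{eq:mass} and the interior identity
\begin{equation}\label{eq:interior}
a_1^f-a_1^0=a_2^f-a_2^0\quad\text{a.e.\ in }\omega_T,\qquad f\in\cU.
\end{equation}

\subsection{Second order linearization}
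Differentiating \eqref{eq:interior} with Lemma~\ref{lem:lin}(b), we obtain
\begin{equation}\label{eq:second}
\alpha_1^f\,G_1^fB_1\tilde f=\alpha_2^f\,G_2^fB_2\tilde f\quad\text{a.e.\ in }\omega_T,\qquad f\in\cU,\ \tilde f\in C_c^\infty(W_T).
\end{equation}
The symmetry of the kernels allows us to separate the two factors.

\begin{lem}\label{lem:alpha}
For every $f\in\cU$ we have $\alpha_1^f=\alpha_2^f$ a.e.\ in $\omega_T$.
\end{lem}

\begin{proof}
Let $g\in C_c^\infty(W)$. We take $\tilde f=\gamma(t)g(x)$ in \eqref{eq:second}, where $\gamma$ runs through a countable subset of $C_c^\infty(0,T)$ that is dense in $L^2(0,T)$. Since the propagators are strongly continuous, for a.e.\ $t$ and all $\tau<t$ we get
\[
\alpha_1^f(t)\,U_1^f(t,\tau)B_1g=\alpha_2^f(t)\,U_2^f(t,\tau)B_2g\quad\text{in }L^2(\omega).
\]
Divide by $p_j(t-\tau)$ and let $\tau\uparrow t$. By \eqref{eq:front},
\begin{equation}\label{eq:alpha-g}
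\alpha_1^fg_1^{[j]}=\alpha_2^fg_2^{[j]}\quad\text{a.e.\ in }\big(\omega\cap\{d_g>(j-1)\delta\}\big)_T.
\end{equation}

Now let $\cY\subset\cO_N(\theta)$ be compact with $\cY+j\delta\theta\subset\omega$, and let $g,h$ be as in \eqref{eq:gh}. For small $\eps$ we have $X_j\subset\omega$. On $X_j$ we multiply \eqref{eq:alpha-g} by the absolute value of the same identity for $h^{[N-j]}\ge0$. In view of \eqref{eq:mu} and \eqref{eq:mass}, this gives
\[
\alpha_1^f|\alpha_1^f|\,\mu_{1,j}=\alpha_2^f|\alpha_2^f|\,\mu_{2,j}.
\]
We multiply by a test function of $t$, integrate over $\Omega_T$, and let $\eps\to0$. By Lemma~\ref{lem:lens}, $\alpha_1^f|\alpha_1^f|=\alpha_2^f|\alpha_2^f|$ a.e.\ in $(\cY+j\delta\theta)_T$. Countably many such sets cover almost all of $\omega_T$.
\end{proof}

We write $\alpha^f$ for the common value in $\omega_T$. The following lemma is the only place where (Q.3) is used.

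\begin{lem}\label{lem:solutions}
\begin{enumerate}
\item[(a)] For every $f\in\cU$ we have $v_1^f=v_2^f$ a.e.\ in $\omega_T$.
\item[(b)] If $\Sigma\subset\omega_T$ is measurable and $\alpha^f=0$ a.e.\ in $\Sigma$ for every $f\in\cU$, then $|\Sigma|=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $f\in\cU$. We combine Lemma~\ref{lem:lin}(c), Lemma~\ref{lem:alpha} and \eqref{eq:second} with Fubini's theorem. For a.e.\ $(t,x)\in\omega_T$, the functions $w_i(\lambda):=v_i^{\lambda f}(t,x)$ are absolutely continuous, vanish at $0$, and satisfy for a.e.\ $\lambda\in[0,1]$
\[
\partial_z^2q_1(t,x,w_1(\lambda))=\partial_z^2q_2(t,x,w_2(\lambda))=:\alpha(\lambda),\qquad\alpha(\lambda)\big(w_1'(\lambda)-w_2'(\lambda)\big)=0.
\]
By (Q.3) we may also assume that the zero sets of $\partial_z^2q_i(t,x,\cdot)$ are null. The derivative of an absolutely continuous function vanishes a.e.\ on the preimage of a null set \cite[Theorem~6.19]{LL01}. Hence $w_1'=w_2'=0$ a.e.\ on $\{\alpha=0\}$, while $w_1'=w_2'$ a.e.\ on $\{\alpha\ne0\}$. This proves (a).

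In the situation of (b), the same argument gives $w_1'=0$ for a.e.\ $(t,x)\in\Sigma$. So $v_1^f=0$ a.e.\ in $\Sigma$ for every $f\in\cU$, and Lemma~\ref{lem:reach} shows that $|\Sigma|=0$.
\end{proof}

Differentiating (a) in the directions $\gamma(t)g(x)$, we obtain
\begin{equation}\label{eq:U-equal}
U_1^f(t,\tau)B_1g=U_2^f(t,\tau)B_2g\quad\text{in }\omega
\end{equation}
for all $f\in\cU$, $g\in C_c^\infty(W)$ and $\tau\le t$. By \eqref{eq:front},
\begin{equation}\label{eq:g-equal}
g_1^{[j]}=g_2^{[j]}\quad\text{a.e.\ in }\omega\cap\{d_g>(j-1)\delta\}.
\end{equation}
The case $j=1$ says that $K_1=K_2$ a.e.\ in $\omega\times W$.

\subsection{Recovery of the kernel}\label{sub:kernel}
The signals sent from the two ends of a chain interact in a lens, where they act as a point source. Since we can now observe solutions inside $\omega$, we can follow the first jump out of this source.

\begin{prop}\label{prop:kernel}
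We have $K_1=K_2$ a.e.\ in $\omega\times\omega$.
\end{prop}

\begin{proof}
\textbf{Step 1: Geometry.} Let $x_*\ne x_*'$ be points of $\omega$. The directions $\theta$ for which $x_*+\R\theta$ misses $\cC$ form a nonempty, open and symmetric set. So one of them satisfies $(x_*'-x_*)\cdot\theta>0$. Choose $\eta>0$ and closed balls $V,V'\subset\omega$, centered at $x_*$ and $x_*'$, such that $V+\R\theta$ misses $\cC$ and
\[
(x'-x)\cdot\theta\ge\eta\quad\text{for all }x\in V,\ x'\in V'.
\]
Fix $\chi\in L^\infty(V')$ and put
\[
\kappa_i(x):=\int K_i(x,x')\chi(x')\dd x'\quad\text{if }\dist(x,V)<\eta/2,\qquad\kappa_i(x):=0\quad\text{otherwise}.
\]
These functions are bounded. Since $\chi$, $x_*$ and $x_*'$ are arbitrary, it suffices to prove that $\kappa_1=\kappa_2$ a.e.\ in $V$.

Up to a null set, $V$ is a countable union of sets $\cY+j\delta\theta$ with $\cY\subset\cO_N(\theta)$ compact and $1\le j<N$. Fix one of them, let $y\in\cY$, and let $g,h$ be as in \eqref{eq:gh}. We take $\eps<\eta$ so small that $X_j$ lies in $\omega$ and in the $\eta/2$-neighborhood of $V$. Since $y_j\in V$, we have
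\begin{equation}\label{eq:beyond}
d_g\ge j\delta+\eta-\eps>j\delta\quad\text{on }V'.
\end{equation}

\textbf{Step 2: Varying the potential.} Let $f\in\cU$ and $\tilde f=\gamma(t)h(x)$ with $\gamma\in C_c^\infty(0,T)$. For small $\sigma$ set $P_i:=a_i^{f+\sigma\tilde f}-a_i^f$. By \eqref{eq:beyond}, Proposition~\ref{prop:short}(b) applies with $m=j$, $\varphi=B_ig$ and $Y=V'$. We fix a sufficiently small $\rho<\min(\eta-\eps,\eta/2,\delta/2)$, independent of $\sigma$ and $\gamma$, and write $J_i=J_{i,\rho}$. By \eqref{eq:U-equal}, applied to $f$ and to $f+\sigma\tilde f$, the quantity
\[
\sum_{\nu=0}^j\int_\Omega P_i(t,x)\,(J_i^\nu B_ig)(J_i^{j-\nu}\chi)\dd x
\]
does not depend on $i$, for a.e.\ $t$. The term $\nu=j$ equals $\int_{V'}P_i\,g_i^{[j+1]}\chi\dd x$. By \eqref{eq:interior} and \eqref{eq:g-equal}, it does not depend on $i$ either. Therefore
\begin{equation}\label{eq:Theta}
\int_\Omega P_1(t)\,\Theta_1\dd x=\int_\Omega P_2(t)\,\Theta_2\dd x,\qquad\Theta_i:=\sum_{\nu=0}^{j-1}(J_i^\nu B_ig)(J_i^{j-\nu}\chi).
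\end{equation}
The function $\Theta_i$ is bounded. Since $J_i^\nu B_ig$ vanishes where $d_g\ge(\nu+1)\delta$, we have
\begin{equation}\label{eq:Theta2}
\Theta_i=0\ \text{ where }d_g\ge j\delta,\qquad\Theta_i=g_i^{[j]}\kappa_i\ \text{ on }X_j.
\end{equation}

\textbf{Step 3: Concentration in the lens.} We divide \eqref{eq:Theta} by $\sigma$ and let $\sigma\to0$, using Lemma~\ref{lem:lin}(b). Then we vary $\gamma$ as in the proof of Lemma~\ref{lem:alpha}. For a.e.\ $t$ and all $\tau<t$ we obtain
\[
\int_\Omega\alpha_1^f(t)\,\Theta_1\,U_1^f(t,\tau)B_1h\dd x=\int_\Omega\alpha_2^f(t)\,\Theta_2\,U_2^f(t,\tau)B_2h\dd x.
\]
On the set $\{d_g<j\delta\}$ we have $d_h\ge(N-j)\delta-2\eps$ by \eqref{eq:sum-dist}. So we may divide by $p_{N-j}(t-\tau)$, let $\tau\uparrow t$, and apply \eqref{eq:front} to $h$. This replaces $U_i^f(t,\tau)B_ih$ by $h_i^{[N-j]}$, which vanishes where $d_h\ge(N-j)\delta$. The limiting integrands therefore vanish outside $X_j$. By \eqref{eq:Theta2}, \eqref{eq:mu} and \eqref{eq:mass},
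\[
\int\alpha^f(t)\,\kappa_1\,\mu_{1,j}\dd x=\int\alpha^f(t)\,\kappa_2\,\mu_{2,j}\dd x\quad\text{for a.e.\ }t.
\]
We integrate against a test function of $t$ and let $\eps\to0$. Lemma~\ref{lem:lens} gives $\alpha^f(\kappa_1-\kappa_2)=0$ a.e.\ in $(\cY+j\delta\theta)_T$, hence a.e.\ in $V_T$. This holds for every $f\in\cU$. By Lemma~\ref{lem:solutions}(b), the set $\{x\in V:\kappa_1(x)\ne\kappa_2(x)\}$ is null.
\end{proof}

\subsection{Proofs of the uniqueness theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:local}]
By Lemma~\ref{lem:matched}, \eqref{eq:g-equal} with $j=1$, and Proposition~\ref{prop:kernel}, the kernels agree a.e.\ in $(\omega\cup W)\times(\omega\cup W)$.

Let $\omega':=\{x\in\Omega:\dist(x,\cC)>\delta\}$, which is $\Omega$ if $\cC=\emptyset$. Let $\varphi\in C_c^\infty(\omega')$ and $f\in\cU$. The integral $\E_i(f+v_i^f,\varphi)$ involves only points within distance $\delta$ of $\supp\varphi$. Up to the null set $\partial\Omega$, these points lie in $\omega\cup W$. There the kernels agree, and so do the solutions, by Lemma~\ref{lem:solutions}(a). Subtracting the two equations \eqref{eq:weak}, we find $q_1(\cdot,v_1^f)=q_2(\cdot,v_1^f)$ a.e.\ in $\omega'_T$. Corollary~\ref{cor:reach} completes the proof.
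\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Here $\cC=\emptyset$. Since $K_1=K_2$, the pair $(0,0)$ is matched. Lemma~\ref{lem:matched} and Proposition~\ref{prop:ray} give $a_1^f=a_2^f$ in $\Omega_T$ for all $f\in\cU$. By Lemma~\ref{lem:lin}(c) we get $v_1^f=v_2^f$, and then \eqref{eq:weak} gives $q_1(\cdot,v_1^f)=q_2(\cdot,v_1^f)$. We conclude by Corollary~\ref{cor:reach}.
\end{proof}

\section{Nonuniqueness without nonlinearity}\label{sec:counter}

Conjugating $L_K$ by an orthogonal operator that acts inside $O$ does not change the measurements, but in general it creates jumps longer than $\delta$. We construct a kernel for which this does not happen.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $k(z)=|z|^{-n-2s}\one_{|z|<\delta}$. After translating, and shrinking $O$, we may assume that $O$ is a ball centered at $0$ of radius less than $\delta/4$. Choose disjoint closed balls $V_1,V_2\subset O$ of radius $r$, with centers $x_1,x_2$.

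\textbf{Step 1: Two oscillating functions.} Choose $F\in C^2(\R)$ such that $F(d)=0$ for $d\le0$, $F(d)$ is a positive multiple of $d^3\sin(\log d)$ for small $d>0$, and $F$ is constant near $d=r$. Put
\[
\varphi_j(x):=F(r-|x-x_j|)\in C_c^2(\R^n),\qquad j=1,2.
\]
By adjusting $F$ away from $0$ and normalizing, we arrange that $\int\varphi_j\dd x=0$ and $\|\varphi_j\|_{L^2}=1$. We claim that the functions $m_j^\pm:=k*\varphi_j^\pm$ satisfy
\begin{equation}\label{eq:balanced}
C^{-1}m_j^-(x)\le m_j^+(x)\le Cm_j^-(x)\quad\text{for }|x|>\delta/2.
\end{equation}

For such $x$ we have $\dist(x,V_j)>\delta/4$, so $m_j^\pm(x)$ is comparable to $\int_{B(x,\delta)}\varphi_j^\pm\dd y$. These two integrals are continuous functions of $b:=\delta+r-|x-x_j|\le\delta+r$. Both vanish for $b\le0$, and both are positive for $b>0$. It is therefore enough to compare them for small $b>0$. In that case the sphere $|y-x_j|=r-d$ meets $B(x,\delta)$ in a cap whose area is comparable to $(b-d)_+^{(n-1)/2}$. Substituting $d=b\lambda$, we see that the integrals are comparable to
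\[
b^{4+\frac{n-1}2}\int_0^1\lambda^3\big(\sin(\log b+\log\lambda)\big)^\pm(1-\lambda)^{\frac{n-1}2}\dd\lambda.
\]
For either sign, the last integral is a positive, continuous and periodic function of $\log b$. This proves \eqref{eq:balanced}.

\textbf{Step 2: The first kernel.} If $|x|>\delta/2$, $m_j^-(x)>0$ and $\varphi_j(y)<0$, we set
\[
K_1(x,y)=K_1(y,x):=\frac{m_j^+(x)}{m_j^-(x)}\,k(x-y).
\]
For all other pairs we set $K_1(x,y):=k(x-y)$. By \eqref{eq:balanced}, $K_1$ is comparable to $k(x-y)$, and their difference is bounded. Since $\varphi_j\in C_c^2$, the functions $\psi_j:=L_{K_1}\varphi_j$ are bounded, and $\E_1(\varphi_j,w)=(\psi_j,w)$ for all $w\in H^s(\R^n)$. Taking $w=1$ on a large ball gives $\int\psi_j\dd x=0$. By the choice of $K_1$,
\begin{equation}\label{eq:psi}
\psi_j(x)=-\int K_1(x,y)\varphi_j(y)\dd y=0\quad\text{for }|x|>\delta/2.
\end{equation}

\textbf{Step 3: The second kernel.} Let $Q$ be the orthogonal operator on $L^2(\R^n)$ that rotates the plane spanned by $\varphi_1,\varphi_2$ by a small angle $\vartheta>0$ and fixes its orthogonal complement. Thus
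\[
Qu=u+\sum_{j,m=1}^2c_{jm}(u,\varphi_m)\varphi_j,
\]
where the matrix $(c_{jm})$ is invertible and of size $O(\vartheta)$. Expanding, we find
\[
\E_1(Qu,Qw)=\E_1(u,w)+\iint R(x,y)u(x)w(y)\dd x\dd y,
\]
where
\[
R(x,y)=\sum_{j,m}c_{jm}\big(\psi_j(x)\varphi_m(y)+\varphi_m(x)\psi_j(y)\big)+\sum_{j,m}c'_{jm}\varphi_j(x)\varphi_m(y)
\]
and $c'_{jm}=c'_{mj}=O(\vartheta^2)$. The kernel $R$ is symmetric, $|R|\le C\vartheta$, and $\int R(x,y)\dd y=0$. By \eqref{eq:psi} it vanishes for $|x-y|>3\delta/4$. For small $\vartheta$, the kernel $K_2:=K_1-R$ is therefore comparable to $k(x-y)$, and
\begin{equation}\label{eq:conj}
\E_2(u,w)=\E_1(Qu,Qw).
\end{equation}

On the open set $O':=O\setminus(V_1\cup V_2)$, the function $\varphi_1$ vanishes and $\psi_1$ is a nonzero multiple of $(-\Delta)^s\varphi_1$. By the antilocality of $(-\Delta)^s$ \cite[Theorem~1.2]{GSU20}, $\psi_1$ does not vanish identically there. For $x\in O'$ we have $R(x,\cdot)=\sum c_{jm}\psi_j(x)\varphi_m$. Since $(c_{jm})$ is invertible, $K_1\ne K_2$ on a subset of $O\times O$ of positive measure.

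\textbf{Step 4: Equality of the DN-maps.} The operator $Q$ maps $H$ onto itself, and $Qw=w$ outside $O$ for every $w$. Since $q$ vanishes for $x\in O$, we have $(q(\cdot,Qu),Q\varphi)=(q(\cdot,u),\varphi)$. By \eqref{eq:weak} and \eqref{eq:conj}, if $u$ solves \eqref{eq:main} for $K_2$, then $Qu$ solves it for $K_1$ with the same $f$. For $h\in C_c^\infty(\Omega^e)$ we have $Qh=h$, so $\E_2(u,h)=\E_1(Qu,h)$. Hence $\Lambda_{K_1,q}=\Lambda_{K_2,q}$.
\end{proof}

\appendix

\section{Bounded solutions for small exterior data}\label{app:bounded}

\begin{proof}[Proof of Corollary~\ref{cor:local-q}]
We extend $q$ to all $z$ as a $C^2$ function by setting
\[
\partial_z^2q\big(t,x,\pm(z_0+\zeta)\big):=\big(\partial_z^2q(t,x,\pm z_0)+\zeta\big)e^{-\zeta},\qquad\zeta>0.
\]
The extension satisfies (Q.1)--(Q.3). It is enough to show that the solution of the extended problem satisfies $\|v^f\|_{L^\infty}\le C\|f\|_{\rm ext}$ for small $f$, since the original and the extended DN-maps then agree on small data. For $x\in\Omega$ and $g\in C_c^\infty(\Omega^e)$, Taylor's formula gives $|g(y)|\le C\|g\|_{C^2}|x-y|^2$. Hence $\|Bg\|_{L^\infty}\le C\|g\|_{C^2}$ by (K.2).

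In case (i), $(\E,H)$ is a Dirichlet form, so $e^{-tA}$ is a contraction on $L^\infty(\Omega)$. In case (ii), $A$ is bounded on $L^\infty(\Omega)$, and so is $S(t)$, uniformly for $t\le T$. In both cases the Picard iterates of \eqref{eq:duhamel} obey the required bound.

It remains to treat case (iii) with $\ell=2$. Here $\|w\|_{H^s}^2\le C(\E(w,w)+\|w\|_{L^2}^2)$, which gives Nash's inequality
\[
\|w\|_{L^2}^{2+4s/n}\le C\big(\E(w,w)+\|w\|_{L^2}^2\big)\|w\|_{L^1}^{4s/n},\qquad w\in H.
\]
By \cite[Theorem~2.1]{CKS87}, this implies $\|e^{-tA}\|_{L^1\to L^\infty}\le Ct^{-n/2s}e^{Ct}$. We interpolate with the $L^p$ contractivity and integrate in $t$. For large $\lambda$, it follows that $(A+\lambda)^{-1}$ maps $L^p$ to $L^r$ whenever $0\le1/p-1/r<2s/n$.

Fix an integer $d>n/4s$, and put $1/r_\nu:=(d-\nu)/2d$ for $0\le\nu\le d$. Let $X$ be the space of functions on $(-\infty,T)\times\Omega$ that vanish for $t<0$ and have finite norm
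\[
\|w\|_X:=\sum_{\nu=0}^d\ \sum_{j=0}^{4d-2\nu}\|\partial_t^jw\|_{L^\infty_tL^{r_\nu}_x}.
\]
Since $r_d=\infty$, time derivatives of order at most $2d$ are bounded. In a product of time derivatives of total order at most $4d$, all factors but one have order at most $2d$. By the chain rule, $\mathcal N(w):=q(\cdot,w)-a^0w$ therefore satisfies
\[
\|\mathcal N(w)-\mathcal N(w')\|_X\le C(\|w\|_X+\|w'\|_X)\|w-w'\|_X\quad\text{for small }w,w'\in X.
\]

Next we show that $G_{a^0}$ is bounded on $X$. Let $w=G_{a^0}F$. Differentiating the equation in $t$ and using Gr\"onwall's inequality bounds the terms of $\|w\|_X$ with $\nu=0$. The identity
\[
\partial_t^jw=(A+\lambda)^{-1}\partial_t^j\big(F-\partial_t^2w+(\lambda-a^0)w\big)
\]
then bounds the terms at level $\nu+1$ by $\|F\|_X$ and the terms at level $\nu$.

Thus, for small $f$, the map $v\mapsto G_{a^0}(Bf-\mathcal N(v))$ is a contraction of a small ball in $X$. Its fixed point is $v^f$, and $\|v^f\|_{L^\infty}\le\|v^f\|_X\le C\|f\|_{C^{4d+2}}$.
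\end{proof}

\section{Some discussions}\label{app:disc}

The horizon need not be known if the DN-map is given on the whole exterior. Indeed, the proof of Lemma~\ref{lem:matched} then determines $K$ on $\Omega^e\times\Omega^e$, and hence $\delta$.

The finite horizon, which destroys antilocality, is what localizes the chains in Lemma~\ref{lem:lens}. Our results therefore say nothing about general kernels of infinite range. For those, uniqueness can hold at best up to a change of variables. If $\Phi$ is a volume preserving diffeomorphism equal to the identity outside $\Omega$, then $K(\Phi(x),\Phi(y))$ and $q(t,\Phi(x),z)$ produce the same DN-map as $K$ and $q$. In our setting this freedom is removed by (K.1).

The assumption $n\ge2$ provides the tangent direction in the proof of Proposition~\ref{prop:ray}. On the line the transform \eqref{eq:ray} is not injective when $\Omega$ is longer than $\delta$, and we do not know whether Theorem~\ref{thm:main} holds there. We also leave open whether the partial data of Theorem~\ref{thm:local} determine the coefficients inside $\cC$.

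\begin{thebibliography}{BBCK09}

\bibitem[AM05]{AM05} S.~Albeverio and C.~Marinelli, \emph{Reconstructing the drift of a diffusion from partially observed transition probabilities}, Stochastic Process. Appl. \textbf{115} (2005).

\bibitem[BBCK09]{BBCK09} M.~T. Barlow, R.~F. Bass, Z.-Q. Chen, and M.~Kassmann, \emph{Non-local Dirichlet forms and symmetric jump processes}, Trans. Amer. Math. Soc. \textbf{361} (2009), 1963--1999.

\bibitem[BS26]{BS26} D.~Berger and R.~L. Schilling, \emph{On the unique continuation principle for a class of translation invariant nonlocal operators}, arXiv:2604.02357.

\bibitem[Bom93]{Bom93} J.~Boman, \emph{An example of non-uniqueness for a generalized Radon transform}, J. Anal. Math. \textbf{61} (1993), 395--401.

\bibitem[CKS87]{CKS87} E.~A. Carlen, S.~Kusuoka, and D.~W. Stroock, \emph{Upper bounds for symmetric Markov transition functions}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{23} (1987), 245--287.

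\bibitem[CKK08]{CKK08} Z.-Q. Chen, P.~Kim, and T.~Kumagai, \emph{Weighted Poincar\'e inequality and heat kernel estimates for finite range jump processes}, Math. Ann. \textbf{342} (2008), 833--883.

\bibitem[CGR22]{CGR22} G.~Covi, M.~\'A. Garc\'ia-Ferrero, and A.~R\"uland, \emph{On the Calder\'on problem for nonlocal Schr\"odinger equations with homogeneous, directionally antilocal principal symbols}, J. Differential Equations \textbf{341} (2022), 79--149.

\bibitem[DG16]{DG16} M.~D'Elia and M.~Gunzburger, \emph{Identification of the diffusion parameter in nonlocal steady diffusion problems}, Appl. Math. Optim. \textbf{73} (2016).

\bibitem[FGKU21]{FGKU21} A.~Feizmohammadi, T.~Ghosh, K.~Krupchyk, and G.~Uhlmann, \emph{Fractional anisotropic Calder\'on problem on closed Riemannian manifolds}, arXiv:2112.03480.

\bibitem[FKU26]{FKU26} A.~Feizmohammadi, K.~Krupchyk, and G.~Uhlmann, \emph{Fractional Calder\'on problem with a potential}, arXiv:2610.06766.

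\bibitem[FO20]{FO20} A.~Feizmohammadi and L.~Oksanen, \emph{An inverse problem for a semi-linear elliptic equation in Riemannian geometries}, J. Differential Equations \textbf{269} (2020), 4683--4719.

\bibitem[FYZ26]{FYZ26} S.-R. Fu, Y.~Yu, and P.~Zimmermann, \emph{The Calder\'on problem for third order nonlocal wave equations with time-dependent nonlinearities and potentials}, J. Differential Equations \textbf{463} (2026), 114164.

\bibitem[GSU20]{GSU20} T.~Ghosh, M.~Salo, and G.~Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020), 455--475.

\bibitem[Isa93]{Isa93} V.~Isakov, \emph{On uniqueness in inverse problems for semilinear parabolic equations}, Arch. Rational Mech. Anal. \textbf{124} (1993), 1--12.

\bibitem[KMS23]{KMS23} P.-Z. Kow, S.~Ma, and S.~K. Sahoo, \emph{An inverse problem for semilinear equations involving the fractional Laplacian}, Inverse Problems \textbf{39} (2023).

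\bibitem[KLU18]{KLU18} Y.~Kurylev, M.~Lassas, and G.~Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. \textbf{212} (2018), 781--857.

\bibitem[LLLS21]{LLLS21} M.~Lassas, T.~Liimatainen, Y.-H. Lin, and M.~Salo, \emph{Inverse problems for elliptic equations with power type nonlinearities}, J. Math. Pures Appl. \textbf{145} (2021), 44--82.

\bibitem[LL01]{LL01} E.~H. Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem[Lin26]{Lin26} Y.-H. Lin, \emph{Recovering stable kernels from exterior measurements}, arXiv:2606.06427.

\bibitem[LTZ24a]{LTZ24a} Y.-H. Lin, T.~Tyni, and P.~Zimmermann, \emph{Well-posedness and inverse problems for semilinear nonlocal wave equations}, arXiv:2402.05877.

\bibitem[LTZ24b]{LTZ24b} Y.-H. Lin, T.~Tyni, and P.~Zimmermann, \emph{Optimal Runge approximation for nonlocal wave equations and unique determination of polyhomogeneous nonlinearities}, arXiv:2408.13869.

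\bibitem[LZ23]{LZ23} Y.-H. Lin and P.~Zimmermann, \emph{Unique determination of coefficients and kernel in nonlocal porous medium equations with absorption term}, arXiv:2305.16282.

\bibitem[Mey75]{Mey75} P.-A. Meyer, \emph{Renaissance, recollements, m\'elanges, ralentissement de processus de Markov}, Ann. Inst. Fourier \textbf{25} (1975).

\bibitem[Pic97]{Pic97} J.~Picard, \emph{Density in small time at accessible points for jump processes}, Stochastic Process. Appl. \textbf{67} (1997), 251--279.

\bibitem[Sil00]{Sil00} S.~A. Silling, \emph{Reformulation of elasticity theory for discontinuities and long-range forces}, J. Mech. Phys. Solids \textbf{48} (2000), 175--209.

\bibitem[UZ26]{UZ26} G.~Uhlmann and P.~Zimmermann, \emph{Fractional Calder\'on problem with $L^\infty$-conductivities}, arXiv:2610.17524.

\bibitem[Zim26]{Zim26} P.~Zimmermann, \emph{Weakly viscous nonlocal wave equations: forward theory, Lebesgue Runge approximation, and inverse problems}, arXiv:2611.04789.

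\end{thebibliography}

\end{document}
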